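\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{\mathcal{L}^1_{[0,1]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[A short existence proof for moist convection]{A short existence proof for moist convection in a single column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the column model of moist convection for which Cheng, Cheng, Cullen, Norbury and Turner proved the existence of measure valued solutions. We give a short proof of their theorem, with the same hypotheses and the same notion of solution. At each time step the column is rebuilt from the bottom, coldest parcel first. The saturation deficit of every parcel is then Lipschitz in time, although its height and temperature may jump, and this yields the equation for latent heating in the limit.
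\end{abstract}
\maketitle

\noindent\textbf{Key words}: Moist convection, rearrangement, measure valued solutions.

\noindent\textbf{AMS subject classifications}: 35D30, 35Q86.

\section{Introduction}

This paper concerns a one-dimensional model of a column of moist air, formulated in Bokhove et al.\ \cite{report}. A parcel of air can hold only a limited amount of vapour, and the limit depends on its temperature, its height and the time. Any excess condenses and warms the parcel. Since the column must remain stably stratified, the parcel may then have to rise, which causes more condensation. In the model a parcel can therefore cross a finite distance in no time, and the motion is described by rearrangements.

Goldman \cite{Goldman} studied weak Lagrangian solutions for a special class of data. For general data, Cheng, Cheng, Cullen, Norbury and Turner \cite{CCCNT} introduced measure valued solutions and proved that they exist. Their proof, the only one we know of, fills a discrete column from the top, choosing among those supersaturated parcels which can pass all the parcels in between. It takes long combinatorial arguments to show that the result is stable and that no parcel is overtaken too often. The equation is then recovered from a series of averaged two-time inequalities and a separate result on functions of bounded variation. Adjustment algorithms for the model were studied further in \cite{QJ} and by Turner and Norbury \cite{TN}, who found that different algorithms can lead to different states.

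Our purpose is to give a short, self-contained proof of the existence theorem \cite[Theorem 5.1]{CCCNT}. It rests on two observations. First, if the column is filled from the bottom, each level receiving the parcel which would be coldest there, then stability is automatic, no parcel sinks by more than one level, and only supersaturated parcels rise. Second, the saturation deficit of each parcel is Lipschitz in time, uniformly in the mesh. The deficits therefore converge uniformly, and the equation reduces to the fact that a nonnegative function has zero derivative at any zero where it is differentiable.

Several ingredients come from earlier work. The formula for the temperature of a displaced parcel is from \cite{report}, and our sorting rule is the mirror image of the one in section 4 of that report. Sorting from the bottom is also used in computing moist available potential energy; see Wong, Tailleux and Gray \cite{WTG} and Harris and Tailleux \cite{HT}. From \cite{CCCNT} we take the notion of solution, the use of random discrete data, the choice of a time step for which a sinking parcel cannot condense, and the idea of bounding the speed of descent. Our bound on the deficit plays the part of their Theorem 4.1(iv). No result of these papers is used in the proof. Our scheme differs from that of \cite{CCCNT}, and we do not claim that the two select the same solution.

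The paper is arranged as follows. Section 2 states the model and rewrites the equation in terms of the deficit. Section 3 defines the discrete solutions, and section 4 estimates them. Section 5 recalls the definition of measure valued solutions and states the theorem, which is proved in section 6.

\section{Formulation of the problem}

Fix $0<T<\infty$ and a smooth function $Q=Q^{sat}:\R^3\to\R$ of $(\theta,z,t)$, the saturation moisture content, such that
\begin{equation}\label{mono}
\partial_\theta Q>0,\qquad \partial_zQ<0.
\end{equation}
No sign is assumed for $\partial_tQ$. The potential temperature at time $t$ is a nondecreasing function $\theta_t$ of the height $z\in[0,1]$, and the motion of the parcels preserves Lebesgue measure. A parcel with path $\gamma_t$ has temperature $a_t=\theta_t(\gamma_t)$ and moisture content $s-a_t$, where $s$ is a constant attached to the parcel. Put
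\[
D(\theta,s,z,t)=\theta+Q(\theta,z,t)-s .
\]
We call $d_t=D(a_t,s,\gamma_t,t)$ the \emph{deficit} of the parcel. It is the further amount of vapour which the parcel could hold. The model requires $d\geq0$ and
\begin{equation}\label{heat}
\partial_ta=\big[\partial_t\big(Q(a_t,\gamma_t,t)\big)\big]^-\lfloor\{t\in(0,T):d_t=0\}.
\end{equation}
Here the derivatives are distributional, $[\,\cdot\,]^-\geq0$ is the negative part of a signed measure, and $\lfloor$ denotes restriction.

The map $\theta\mapsto\theta+Q(\theta,z,t)$ has derivative greater than $1$, so it has an inverse $\Theta(\cdot,z,t)$ on $\R$. The function $\Theta$ is smooth, and $\partial_z\Theta>0$ by \eqref{mono}. Note that $D(\theta,s,z,t)$ has the same sign as $\theta-\Theta(s,z,t)$, and that
\begin{equation}\label{inverse}
D(\theta,s,z,t)=d\iff\theta=\Theta(s+d,z,t).
\end{equation}

We shall verify \eqref{heat} through a complementarity condition, of the kind familiar from Skorokhod's reflection problem.

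\begin{lem}\label{criterion}
Let $s\in\R$ and $\gamma:(0,T)\to[0,1]$, and let $a:(0,T)\to\R$ be bounded and nondecreasing. Suppose that $d_t=D(a_t,s,\gamma_t,t)$ is nonnegative and Lipschitz, and that $a$ is constant on every interval on which $d>0$. Then \eqref{heat} holds.
\end{lem}

\begin{proof}
Let $E=\{d=0\}$. Since $a$ is locally constant on the open set $\{d>0\}$, the measure $\partial_ta\geq0$ is concentrated on $E$. The measure $\partial_td$ has as its density the pointwise derivative of $d$. This vanishes a.e.\ on $E$, because every point of $E$ is a minimum of $d$. As $Q(a_t,\gamma_t,t)=s+d_t-a_t$, we obtain
\[
\partial_t\big(Q(a_t,\gamma_t,t)\big)\lfloor E=-\partial_ta .
\]
Taking negative parts gives \eqref{heat}.
\end{proof}

\section{Construction of the discrete solution}\label{scheme}

Let $B_2,M>0$ be given. They will bound the initial temperature and $s$ respectively. Let $B$ be the larger of $B_2$ and the maximum of $|\Theta|$ on $[-M,M]\times[0,1]\times[0,T]$. By \eqref{mono} and compactness we can choose $A,L>0$, with $LT$ an integer, such that
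\begin{equation}\label{constants}
|D|\leq A,\qquad|\partial_zQ|\leq A,\qquad|\partial_tQ|\leq L|\partial_zQ|
\end{equation}
for $|\theta|\leq B$, $|s|\leq M$, $z\in[0,1]$ and $t\in[0,T]$. These constants depend only on $B_2$, $M$, $T$ and $Q$.

For $n\geq2$ put $h=1/n$, $\tau=h/L$, $z_k=(k-1)h$ and $J_k=[z_k,z_k+h)$, where $1\leq k\leq n$. The \emph{grid times} are $0,\tau,2\tau,\dots,T$. A \emph{column} is a list $(\vt_i,s_i)_{i=1}^n$, in which parcel $i$ has height $z_i$ and temperature $\vt_i$. It is \emph{stable at time $t$} if
\[
-B\leq\vt_1\leq\dots\leq\vt_n\leq B,\qquad|s_i|\leq M\ \text{ and }\ D(\vt_i,s_i,z_i,t)\geq0\ \text{ for all }i.
\]

Suppose the column is stable at a grid time $t<T$. If parcel $i$ were moved to level $k$, its temperature at time $t+\tau$ would be
\[
f_i(k)=\max\{\vt_i,\ \Theta(s_i,z_k,t+\tau)\}.
\]
This is nondecreasing in $k$. By \eqref{mono} and \eqref{constants} we have $\partial_tD-L\partial_zD\geq0$, so for $k<n$
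\[
D(\vt_{k+1},s_{k+1},z_k,t+\tau)\geq D(\vt_{k+1},s_{k+1},z_{k+1},t)\geq0 .
\]
Thus a parcel which sinks by one level keeps its temperature:
\begin{equation}\label{sink}
f_{k+1}(k)=\vt_{k+1}.
\end{equation}

We now define the time step. For $k=1,2,\dots,n$ in turn, \emph{let $p(k)$ be the index $i$ which minimizes $f_i(k)$ among those not yet chosen, taking the smallest index in case of a tie}. Move parcel $p(k)$ to level $k$. The new column is
\[
\vt'_k=f_{p(k)}(k),\qquad s'_k=s_{p(k)}.
\]

\begin{lem}\label{step}
With the convention $\vt_{n+1}=B$, the following hold.
\begin{enumerate}
\item[(i)] The new column is stable at time $t+\tau$.
\item[(ii)] For every $k$ we have $p(k)\leq k+1$ and $\vt_k\leq\vt'_k\leq\vt_{k+1}$.
\item[(iii)] If parcel $i$ rises, that is, $i=p(k)$ with $k>i$, then $f_i(i)>\vt_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The index $p(k+1)$ was available at stage $k$, so
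\[
\vt'_k\leq f_{p(k+1)}(k)\leq f_{p(k+1)}(k+1)=\vt'_{k+1}.
\]
The definitions of $f_i$ and $B$ give $\vt'_k\geq\Theta(s'_k,z_k,t+\tau)$ and $|\vt'_k|\leq B$.

(ii) There is $j\leq k$ with $p(j)\geq k$, so $\vt'_k\geq\vt'_j\geq\vt_{p(j)}\geq\vt_k$. The two upper bounds are clear for $k=n$. For $k<n$ we use induction. We have $p(j)\leq j+1\leq k$ for all $j<k$, so $k+1$ is available at stage $k$. By \eqref{sink}, this gives $\vt'_k\leq\vt_{k+1}$. Every $i>k+1$ has $f_i(k)\geq\vt_i\geq\vt_{k+1}=f_{k+1}(k)$, so the rule for ties gives $p(k)\leq k+1$.

(iii) By (ii), the $i$ distinct indices $p(1),\dots,p(i)$ lie in $\{1,\dots,i+1\}\setminus\{i\}$. Hence one of them is $i+1$, and by (ii) it can only be $p(i)$. At stage $i$ the index $i$ was available and would have won a tie. Therefore $f_i(i)>f_{i+1}(i)=\vt_{i+1}\geq\vt_i$.
\end{proof}

\section{Bounds for the discrete solution}

Start from a column which is stable at time $0$. By Lemma \ref{step}(i) we can repeat the step up to time $T$. At a grid time $t$, let $\theta_t$ be the step function whose value on $J_k$ is the temperature at level $k$. Follow any one parcel, with constant $s$. Let $\gamma_t$ be its height and $d_t=D(\theta_t(\gamma_t),s,\gamma_t,t)$ its deficit. Between consecutive grid times, define each of $\theta_t$, $\gamma_t$ and $d_t$ by linear interpolation in $t$.

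\begin{prop}\label{estimates}
For every $n$ and every parcel the following hold.
\begin{enumerate}
\item[(i)] Each $\theta_t$ is nondecreasing, $|\theta_t|\leq B$, and $\|\theta_t-\theta_r\|_{L^1}\leq2BL|t-r|$.
\item[(ii)] The function $t\mapsto\gamma_t+Lt$ is nondecreasing. In particular, $\gamma$ has total variation at most $1+2LT$.
\item[(iii)] $0\leq d_t\leq A$ and $|d_t-d_r|\leq2AL|t-r|$.
\item[(iv)] If $r\leq t$ are grid times, then $\theta_r(\gamma_r)\leq\theta_t(\gamma_t)$, with equality if $d>0$ on $[r,t]$.
\end{enumerate}
\end{prop}

\begin{proof}
The monotonicity of $\theta_t$ and the pointwise bounds follow from stability and \eqref{constants}. For the rest it suffices to consider one step, from $t$ to $t+\tau$. By Lemma \ref{step}(ii),
\[
\|\theta_{t+\tau}-\theta_t\|_{L^1}\leq h\sum_{k=1}^n(\vt_{k+1}-\vt_k)\leq2Bh=2BL\tau ,
\]
and no parcel sinks by more than $h=L\tau$. Thus the total descent is at most $LT$, and the total ascent at most $1+LT$. This proves (i) and (ii).

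Suppose the parcel moves from level $i$ to level $k\geq i-1$. Its temperature changes from $\vt_i$ to $f_i(k)\geq\vt_i$, and there are two cases.

If $f_i(k)=\vt_i$, then $k\leq i$, since otherwise $f_i(k)\geq f_i(i)>\vt_i$ by Lemma \ref{step}(iii). So the temperature is unchanged and the height changes by at most $h$. By \eqref{constants}, $|d_{t+\tau}-d_t|\leq Ah+AL\tau=2AL\tau$.

If $f_i(k)>\vt_i$, then $f_i(k)=\Theta(s_i,z_k,t+\tau)$, so $d_{t+\tau}=0$. By \eqref{sink} we have $k\geq i$. Hence $f_i(i)>\vt_i$, by assumption if $k=i$ and by Lemma \ref{step}(iii) if $k>i$. This says that $D(\vt_i,s_i,z_i,t+\tau)<0$, so $0\leq d_t\leq AL\tau$ by \eqref{constants}.

In both cases (iii) holds. The temperature changes only in the second case, where it increases and $d_{t+\tau}=0$. This gives (iv).
\end{proof}

\section{Measure valued solutions}

We recall the setting of \cite[section 5]{CCCNT}. For $b>0$, let $X_b$ be the space of left continuous functions $(0,T)\to[0,1]$ with total variation at most $b$. Let $Y_b$ be the space of nondecreasing, right continuous functions $[0,1]\to[-b,b]$, the value at $1$ being disregarded. Both carry the $L^2$ distance, and both are compact by Helly's selection theorem. The evaluation maps $(\gamma,t)\mapsto\gamma_t$ and $(\theta,z)\mapsto\theta(z)$ are Borel, being pointwise limits of one-sided averages. Given $B_1>0$ and $B_3\geq B_2$, let $Y=C([0,T);Y_{B_3})$ with the uniform distance. We write $\pi$ with subscripts for coordinate projections and $\#$ for push-forward.

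\begin{defn}
A Borel probability measure $\zeta_0$ on $Y_{B_2}\times\R\times[0,1]$ is \emph{admissible} if $\pi_{13}\#\zeta_0=\mu_0\times\Leb$ for some probability measure $\mu_0$, the measure $\pi_2\#\zeta_0$ has compact support, and $D(\theta(z),s,z,0)\geq0$ for $\zeta_0$-a.e.\ $(\theta,s,z)$.
\end{defn}

\begin{defn}\label{solution}
Let $\lambda$ be a Borel probability measure on $Y\times\R\times[0,1]\times X_{B_1}$, with generic point $(\theta,s,z,\gamma)$. For $t\in(0,T)$ let $\eta_t$ and $\zeta_t$ be the laws under $\lambda$ of $(\theta_t,s,z,\gamma_t)$ and $(\theta_t,s,\gamma_t)$. Then $\lambda$ is a \emph{measure valued solution} with initial data $\zeta_0$ if the following hold.
\begin{enumerate}
\item[(i)] The curve $t\mapsto\eta_t$ is narrowly continuous, and both marginals of $\pi_{34}\#\eta_t$ equal $\Leb$. As $t\to0$, we have $\zeta_t\to\zeta_0$ and $\pi_{34}\#\eta_t\to(id\times id)\#\Leb$ narrowly.
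\item[(ii)] For every $t\in(0,T)$, we have $\pi_{13}\#\zeta_t=\mu_t\times\Leb$ for some $\mu_t$, the measure $\pi_2\#\zeta_t$ has compact support, and $D(\theta(z),s,z,t)\geq0$ for $\zeta_t$-a.e.\ $(\theta,s,z)$.
\item[(iii)] For $\lambda$-a.e.\ point, $\theta_r(\gamma_r)\leq\theta_t(\gamma_t)$ for a.e.\ pair $(r,t)$ with $r<t$.
\item[(iv)] For $\lambda$-a.e.\ point, equation \eqref{heat} holds, where $a$ is the nondecreasing, left continuous function equal to $\theta_t(\gamma_t)$ for a.e.\ $t$, and $d_t=D(a_t,s,\gamma_t,t)$.
\end{enumerate}
\end{defn}

The derivatives in \eqref{heat} are unchanged if $a_t$ is replaced by $\theta_t(\gamma_t)$, which is how (iv) is written in \cite{CCCNT}. There, as here, $B_1$ and $B_3$ are constants depending only on $B_2$, $M$, $T$ and $Q$; see also Remark \ref{final}. We can now state the main result.

\begin{thm}\label{main}
Every admissible $\zeta_0$ is the initial data of a measure valued solution. If $\pi_2\#\zeta_0$ is supported in $[-M,M]$, and $B$, $L$ are as in section \ref{scheme}, then one may take any $B_1\geq1+2LT$ and $B_3\geq B$.
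\end{thm}

\section{Proof of existence}

We draw a column at random from $\zeta_0$, run the scheme, and follow one parcel chosen at random. The solution will be a limit of the resulting laws.

\subsection{Sampling the initial data}

By the disintegration theorem \cite[Theorem 5.3.1]{AGS}, there is a Borel family of probability measures $\kappa_{\theta,z}$ on $\R$ such that $\zeta_0=\kappa_{\theta,z}(ds)\,\mu_0(d\theta)\,dz$. Fix $n$. Draw independently a profile $\bar\theta$ with law $\mu_0$ and a uniform point $y_i$ in each $J_i$. Given these, draw $s_1,\dots,s_n$ independently with laws $\kappa_{\bar\theta,y_i}$. Finally draw $I$ uniformly from $\{1,\dots,n\}$, independently of everything else. Then $(\bar\theta,s_I,y_I)$ has law $\zeta_0$.

Put $\vt_i=\bar\theta(y_i)$. Each value of $I$ has positive probability, so almost surely, for every $i$, we have $|s_i|\leq M$ and
\[
D(\vt_i,s_i,z_i,0)\geq D(\vt_i,s_i,y_i,0)\geq0 .
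\]
Hence the column $(\vt_i,s_i)_{i=1}^n$ is stable at time $0$.

\subsection{Approximate solutions and their limit}

Let $\theta^n$ be the profile generated by this column. Let $\gamma^n$ and $d^n$ be the height and deficit of the parcel which starts at level $I$, and put $s^n=s_I$, $z^n=z_I$. Then
\[
W^n=(\theta^n,s^n,z^n,\gamma^n,d^n)
\]
is a Borel function of the initial column and $I$. We have $|z^n-y_I|\leq h$, and $\|\theta^n_0-\bar\theta\|_{L^1}\leq2Bh$ because $\bar\theta$ is monotone. On $Y_B$ the $L^1$ and $L^2$ distances are uniformly equivalent, so
\begin{equation}\label{initial}
\text{the law of }(\theta^n_0,s^n,z^n)\text{ converges narrowly to }\zeta_0 .
\end{equation}
The initial column determines $\theta^n$ and all the permutations in the scheme, and $I$ is independent of this column. Therefore, at every grid time $t$,
\begin{equation}\label{uniform}
\gamma^n_t\text{ is uniform on }\{z_1,\dots,z_n\}\text{ and independent of }\theta^n .
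\end{equation}
At grid times we also have, by \eqref{inverse},
\begin{equation}\label{identity}
\theta^n_t(\gamma^n_t)=\Theta(s^n+d^n_t,\gamma^n_t,t).
\end{equation}

Let $K$ be the set of all
\[
(\theta,s,z,\gamma,d)\in C([0,T];Y_B)\times[-M,M]\times[0,1]\times X_{1+2LT}\times C([0,T])
\]
which satisfy (i)--(iii) of Proposition \ref{estimates}, where (ii) is read on $[0,T)$ with the convention $\gamma_0=z$. These conditions are closed; for (ii), pass to an a.e.\ convergent subsequence and use left continuity. So $K$ is compact by the Arzel\`a--Ascoli theorem, and $W^n\in K$.

We use the theorems of Prokhorov and Skorokhod \cite[Chapter 8]{Bogachev} in the following form: any sequence of Borel probability measures on a compact metric space has a subsequence whose terms are the laws of an almost surely convergent sequence of Borel maps on $([0,1],\Leb)$. Thus, passing to a subsequence and replacing each $W^n$ by a variable with the same law, we may assume that
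\[
W^n\to W=(\theta,s,z,\gamma,d)\quad\text{in }K\text{ almost surely}.
\]
Proposition \ref{estimates}(iv) and \eqref{initial}--\eqref{identity} depend only on the laws, so they remain valid. In particular $(\theta_0,s,z)$ has law $\zeta_0$. We define $\lambda$ to be the law of $(\theta|_{[0,T)},s,z,\gamma)$. By Lusin's theorem, the image of an event of probability one contains a $\sigma$-compact set of full $\lambda$-measure, so a property of $(\theta,s,z,\gamma)$ which holds almost surely holds $\lambda$-a.e.

\subsection{Identification of the limit}

We need one elementary fact about monotone functions.

\begin{lem}\label{monotone}
Let $g_n$, $g$ be nondecreasing functions on an interval, with $g_n\to g$ in $L^1$. If $x$ is an interior point at which $g$ is continuous and $x_n\to x$, then $g_n(x_n)\to g(x)$.
\end{lem}

\begin{proof}
For small $\eps>0$ and large $n$, the value $g_n(x_n)$ lies between the averages of $g_n$ over $(x-2\eps,x-\eps)$ and $(x+\eps,x+2\eps)$. Let $n\to\infty$ and then $\eps\to0$.
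\end{proof}

For $t\in(0,T)$ define
\[
a_t=\Theta(s+d_t,\gamma_t,t).
\]
Then $a$ is bounded and left continuous, and $d_t=D(a_t,s,\gamma_t,t)$ for every $t$ by \eqref{inverse}. Apply Lemma \ref{monotone} to $\gamma^n_t+Lt$, and then use \eqref{identity} and the uniform convergence of $d^n$. We find that almost surely, whenever $\gamma$ is continuous at $t\in(0,T)$ and $t_n\to t$ are grid times,
\begin{equation}\label{limit}
\gamma^n_{t_n}\to\gamma_t,\qquad\theta^n_{t_n}(\gamma^n_{t_n})\to a_t .
\end{equation}

\begin{lem}\label{fixedtime}
Fix $t\in[0,T)$. Almost surely, $\gamma$ is continuous at $t$. If $t>0$, then $\gamma_t$ is uniform on $[0,1]$ and independent of $\theta$, and $\theta_t(\gamma_t)=a_t$ almost surely.
\end{lem}

\begin{proof}
By \eqref{uniform} and interpolation, $\E\gamma^n_r=(1-h)/2$ for every $r$. By bounded convergence, the average of $\gamma$ over any fixed interval therefore has expectation $1/2$. Shrinking the interval to $t$ from the right gives $\E\gamma_{t+}=1/2$. Shrinking it from the left gives $\E\gamma_t=1/2$ if $t>0$, and $\E\gamma_0=\E z=1/2$ as well. But $\gamma_{t+}\geq\gamma_t$, because $W\in K$. Hence $\gamma_{t+}=\gamma_t$ almost surely, which is the first assertion.

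Let $t>0$ and choose grid times $t_n\to t$. By \eqref{limit}, $(\theta^n,\gamma^n_{t_n})\to(\theta,\gamma_t)$ almost surely. So \eqref{uniform} shows that $\gamma_t$ is uniform and independent of $\theta$. Since $\theta_t$ has at most countably many discontinuities, it follows that almost surely $\gamma_t\in(0,1)$ and $\theta_t$ is continuous at $\gamma_t$. As $\theta^n_{t_n}\to\theta_t$ in $L^1$, Lemma \ref{monotone} gives $\theta^n_{t_n}(\gamma^n_{t_n})\to\theta_t(\gamma_t)$. By \eqref{limit} this limit is $a_t$.
\end{proof}

\begin{lem}\label{dry}
Almost surely, $a$ is nondecreasing, and is constant on every interval on which $d>0$.
\end{lem}

\begin{proof}
Let $0<r<t<T$ be continuity points of $\gamma$, and choose grid times $r_n\to r$ and $t_n\to t$ in $[r,t]$. Proposition \ref{estimates}(iv) and \eqref{limit} give $a_r\leq a_t$. If $d>0$ on $[r,t]$, then $d^n>0$ there for large $n$ by uniform convergence, and the same two statements give $a_r=a_t$. The continuity points of $\gamma$ are dense, $a$ is left continuous and $d$ is continuous. So both conclusions extend to all $r<t$ by approximation from the left.
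\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check the four points of Definition \ref{solution}.

(i) Let $t\in[0,T)$ and $t_j\to t$. By Lemma \ref{fixedtime}, $(\theta_{t_j},s,z,\gamma_{t_j})\to(\theta_t,s,z,\gamma_t)$ almost surely. Hence $\eta_t$ is narrowly continuous, and as $t\to0$ it tends to the law of $(\theta_0,s,z,z)$. Since $(\theta_0,s,z)$ has law $\zeta_0$, both limits in (i) follow. The marginals are correct because $z$ and $\gamma_t$ are uniform.

(ii) Fix $t\in(0,T)$. By Lemma \ref{fixedtime}, $\gamma_t$ is uniform and independent of $\theta_t$, and $D(\theta_t(\gamma_t),s,\gamma_t,t)=d_t\geq0$ almost surely. Also $|s|\leq M$.

(iii) By Lemma \ref{fixedtime} and Fubini's theorem, almost surely $\theta_t(\gamma_t)=a_t$ for a.e.\ $t$. By Lemma \ref{dry}, $a$ is nondecreasing.

(iv) We have just seen that $a$ is the nondecreasing, left continuous version of $\theta_t(\gamma_t)$. Its deficit $D(a_t,s,\gamma_t,t)=d_t$ is nonnegative and Lipschitz, because $W\in K$. Lemmas \ref{dry} and \ref{criterion} now give \eqref{heat}.
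\end{proof}

\begin{rem}\label{final}
In \cite{CCCNT} the variation of a path is bounded through the range of the temperature. That bound holds here too. Let $c>0$ be the minimum of $\partial_z\Theta$ on $[-M,M]\times[0,1]\times[0,T]$. A parcel which rises from $z_i$ to $z_k$ has $\vt_i<\Theta(s_i,z_i,t+\tau)$ by Lemma \ref{step}(iii), so it warms by at least $c(z_k-z_i)$. Its total ascent is therefore at most $2B/c$. Hence each $\gamma^n$, and so also $\gamma$, lies in the compact space $X_{1+4B/c}$. Thus Theorem \ref{main} also holds for any $B_1\geq1+4B/c$.
\end{rem}

\begin{rem}
The solution constructed above is Lipschitz in time in $L^1$, where \cite[Theorem 4.1]{CCCNT} gives the H\"older exponent $1/2$. Indeed, for $r<t$ we have $\|\theta_t-\theta_r\|_{L^1}\leq2BL(t-r)$ because $W\in K$. Also, since $\E\gamma_t=\E\gamma_r$,
\[
\E|\gamma_t-\gamma_r|=2\,\E(\gamma_t-\gamma_r)^-\leq2L(t-r).
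\]
\end{rem}

\end{document}
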